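\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\dual}{^{\vee}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\set}[2]{\{\; #1 \;\mid\; #2 \;\}}

\begin{document}

\title[Generic supersingular $K3$ surfaces]
{A short proof of the existence of generic supersingular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supersingular $K3$ surface in odd characteristic is called generic if
$\pm 1$ are the only isometries of its discriminant form that preserve its
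period. Kond\=o and Shimada proved that such surfaces exist for every Artin
invariant greater than $1$. We give a short proof, valid over any algebraically
closed field of odd characteristic. The period is spanned by Frobenius iterates
of a single vector, which is found by a dimension count. Neither the moduli
scheme of characteristic subspaces nor their classification is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of odd characteristic $p$. We call a
$K3$ surface $X$ over $k$ \emph{supersingular} when its N\'eron-Severi lattice
$S_X$ has rank $22$. By Artin~\cite{Artin}, we then have
$S_X\dual/S_X\cong\F_p^{2\sigma}$ with $1\le\sigma\le 10$, and $\sigma$ is known
as the \emph{Artin invariant}. Rudakov and Shafarevich~\cite{RS} showed that $p$
and $\sigma$ determine $S_X$ up to isometry. Ogus~\cite{Ogus79}, \cite{Ogus83}
attached to $X$ a \emph{period}, which is a $\sigma$-dimensional subspace of
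$(S_X\dual/S_X)\otimes k$, and proved a Torelli theorem in terms of it.

\medskip
In their study of the automorphism groups of these surfaces, Kond\=o and
Shimada~\cite{KS} called $X$ \emph{generic} if the stabilizer of the period in
the finite orthogonal group of $S_X\dual/S_X$ is $\{\pm1\}$. For such an $X$, the
Torelli theorem describes the automorphism group in terms of $S_X$ and the nef
cone alone. They proved that, for every odd $p$ and every Artin invariant
$\sigma>1$, a generic surface exists over some algebraically closed field
\cite[Theorem~1.7]{KS}. (Their results on the duality of N\'eron-Severi lattices
are independent of this theorem and are not discussed here.) We reprove it in the
following form, in which the field is arbitrary.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of odd characteristic, and let
$2\le\sigma\le 10$. Then there is a generic supersingular $K3$ surface over $k$
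with Artin invariant $\sigma$.
\end{theorem}

The surjectivity of the period mapping (Theorem~\ref{thm:surj}) reduces the
problem to finding a strictly characteristic subspace with stabilizer
$\{\pm1\}$. This reduction is common to the earlier proofs and to ours.

Kond\=o and Shimada~\cite[Section~8]{KS} use Ogus's theorem on the components of
the moduli scheme of characteristic subspaces. They take the geometric generic
point of a component, specialize it to $2^{\sigma-1}$ explicit points, and compare
the resulting characters of the stabilizer. The case $\sigma=2$ needs a separate
argument. A second proof is contained in the work of Jang~\cite{Jang}, who
determined the stabilizer of every period for $p>3$, over any algebraically closed
field. It rests on Ogus's classification of strictly characteristic subspaces by
$\sigma-1$ structure constants \cite[Theorem~3.21]{Ogus79}, which supplies a
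subspace with any prescribed constants. Related statements on stabilizers are
obtained for Deligne-Lusztig varieties from the theory of reductive groups; see
Shimada and Takamatsu~\cite[Proposition~2.3]{ST}.

\medskip
Our construction uses none of these results, and has no case distinction. We look
for a vector $x$ whose first $\sigma$ Frobenius iterates span the period. This
imposes $\sigma$ equations on $2\sigma$ unknowns. Every solution outside a certain
finite union of totally isotropic subspaces gives a generic period, and there are
too many solutions to fit into such a union.

The description of a period by the iterates of one vector, with its triangular
Gram matrix, is due to Ogus~\cite[Section~3]{Ogus79}. That an isometry preserving
the period has this vector as an eigenvector was used by Nygaard~\cite{Nygaard}
and Jang~\cite{Jang}. The equations for $x$ occur in Lusztig's description of
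the Coxeter varieties of orthogonal groups~\cite{Lusztig}. Thus
Lemma~\ref{lem:basis} is essentially known, although we prove it in full. Our
contribution is Lemma~\ref{lem:cover} and its use in place of the moduli theory
and the classification.

\medskip
In Section~\ref{sec:pre}, we set up the linear algebra and state the surjectivity
of the period mapping. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:existence}.

\medskip
{\bf Convention.}
Isometries act from the right, and $\gen{\cdots}$ denotes the $k$-linear span.

\section{Preliminaries}\label{sec:pre}

\subsection{Quadratic spaces}
Let $N$ be an even lattice of signature $(1,21)$ with
$N\dual/N\cong\F_p^{2\sigma}$. As in~\cite{KS}, we put
$$
N_0:=pN\dual/pN, \qquad q_0(px \bmod pN):=px^2 \bmod p \quad (x\in N\dual).
$$
The form $q_0$ is non-degenerate. It is also \emph{non-neutral}, that is, $N_0$
has no totally isotropic subspace of dimension $\sigma$. Indeed, such a subspace
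would give an even unimodular overlattice of $N$, and no even unimodular lattice
has signature $(1,21)$.

Put $V:=N_0\otimes k$, and let $b$ be the symmetric bilinear form on $V$ with
$b(x,x)=q_0(x)$ for $x\in N_0$. The map $\varphi: V\to V$ given by
$\varphi(x\otimes t)=x\otimes t^p$ is a semilinear bijection. It commutes with the
finite group $\OG(N_0,q_0)$, and satisfies
\begin{equation}\label{eq:frob}
b(\varphi(x),\varphi(y))=b(x,y)^p .
\end{equation}
A subspace $E\subset V$ is \emph{$\varphi$-stable} if $\varphi(E)\subset E$, or
equivalently $\varphi(E)=E$. We use two standard facts.
\begin{itemize}
\item[(a)] A totally isotropic subspace $E\subset V$ has dimension at most
$\sigma$, and $E^{\perp}=E$ if $\dim E=\sigma$.
\item[(b)] There are only finitely many $\varphi$-stable subspaces, and none of
them is totally isotropic of dimension $\sigma$.
\end{itemize}
Fact (a) holds because $E\subset E^\perp$ and $\dim E+\dim E^\perp=2\sigma$. For
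(b), take coordinates with respect to a basis of $N_0$. The reduced echelon basis
of a $\varphi$-stable subspace is unique, hence fixed by $\varphi$, hence
contained in $N_0$. Now $N_0$ is finite and $q_0$ is non-neutral.

\subsection{Periods}
\begin{definition}
A totally isotropic subspace $K\subset V$ of dimension $\sigma$ is
\emph{strictly characteristic} if
$$
\dim (K\cap\varphi(K))=\sigma-1
\quad\text{and}\quad
\textstyle\sum_{i\ge 0}\varphi^i(K)=V .
$$
\end{definition}

Let $X$ be a supersingular $K3$ surface over $k$ with a \emph{marking}, that is,
an isometry $\eta$ from $N$ onto $S_X$. The Chern class induces a linear map
$N\otimes k\to H^2_{\mathrm{DR}}(X/k)$ whose kernel lies in $V$. The inverse image
of this kernel under $\varphi$ is the \emph{period} $K_{(X,\eta)}$.

\begin{definition}[\cite{KS}]
The surface $X$ is \emph{generic} if, for some marking $\eta$, the stabilizer of
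$K_{(X,\eta)}$ in $\OG(N_0,q_0)$ is $\{\pm1\}$.
\end{definition}

The following is the only result on $K3$ surfaces that enters the proof.

\begin{theorem}[Surjectivity of the period mapping]\label{thm:surj}
For every strictly characteristic subspace $K\subset V$, there are a supersingular
$K3$ surface $X$ over $k$ and a marking $\eta$ of $X$ with $K_{(X,\eta)}=K$.
\end{theorem}

This is due to Ogus~\cite[Theorem~III$''$]{Ogus83}; see also
\cite[Theorem~3.4]{BG} for this formulation. Ogus's proof assumes $p>3$, and the
case $p=3$ is supplied by Bragg and Lieblich~\cite[Section~5.1]{BL}.

\section{Existence of generic supersingular $K3$ surfaces}\label{sec:existence}

We assume that $\sigma\ge 2$, and put
$$
Z:=\set{x\in V}{b(x,\varphi^i(x))=0 \;\text{ for }\; i=0,\dots,\sigma-1}.
$$

\begin{lemma}\label{lem:cover}
The set $Z$ is not contained in a finite union of totally isotropic subspaces
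of $V$.
\end{lemma}

\begin{proof}
The set $Z$ contains $0$ and is defined by $\sigma$ polynomial equations in an
affine space of dimension $2\sigma$. By Krull's theorem, it has an irreducible
component $Z'$ of dimension at least $\sigma$. If the lemma is false, then $Z'$
lies in a single totally isotropic subspace $E$. By (a), we have $\dim E=\sigma$
and $Z'=E$. Since $\sigma\ge2$, the function $b(x,\varphi(x))$ vanishes on $E$.
Hence, for all $x,y\in E$ and $t\in k$,
$$
0=b(x+ty,\varphi(x+ty))=t\,b(y,\varphi(x))+t^p\,b(x,\varphi(y)).
$$
As $k$ is infinite, we get $b(y,\varphi(x))=0$. Thus
$\varphi(E)\subset E^\perp=E$, which contradicts~(b).
\end{proof}

\begin{lemma}\label{lem:basis}
Suppose that $x\in Z$ lies in no $\varphi$-stable totally isotropic subspace. Then
the vectors $x_i:=\varphi^i(x)$ with $0\le i<2\sigma$ form a basis of $V$.
\end{lemma}

\begin{proof}
Put $c:=b(x_0,x_\sigma)$. By~\eqref{eq:frob}, we have
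\begin{equation}\label{eq:gram}
b(x_i,x_j)=0\quad\text{if } |i-j|<\sigma,
\qquad\qquad
b(x_i,x_{i+\sigma})=c^{p^i}.
\end{equation}
If $c=0$, then $x_0,\dots,x_\sigma$ span a totally isotropic subspace, so they are
linearly dependent by (a). Hence $x_m\in\gen{x_0,\dots,x_{m-1}}$ for some
$m\le\sigma$. This span is $\varphi$-stable, totally isotropic and contains $x$,
contrary to the assumption. Therefore $c\ne0$. By~\eqref{eq:gram}, the Gram matrix
of $x_0,\dots,x_{2\sigma-1}$ is
$\left(\begin{smallmatrix}0&A\\ {}^tA&0\end{smallmatrix}\right)$, where $A$ is
upper triangular with diagonal entries $c,c^p,\dots,c^{p^{\sigma-1}}$. It is
therefore invertible.
\end{proof}

\begin{proposition}\label{prop:K}
There is a strictly characteristic subspace $K\subset V$ whose stabilizer in
$\OG(N_0,q_0)$ is $\{\pm1\}$.
\end{proposition}

\begin{proof}
Consider the following subspaces of $V$:
\begin{itemize}
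\item[(i)] the $\varphi$-stable totally isotropic subspaces;
\item[(ii)] the eigenspaces of elements of $\OG(N_0,q_0)$ for eigenvalues
$\zeta\ne\pm1$.
\end{itemize}
They are finite in number. Those in (ii) are also totally isotropic, because
$b(u,v)=\zeta^2\,b(u,v)$ on such an eigenspace. By Lemma~\ref{lem:cover}, we can
choose $x\in Z$ that lies in none of them. Let $x_0,\dots,x_{2\sigma-1}$ be the
basis of Lemma~\ref{lem:basis}, and put
$$
K:=\gen{x_0,\dots,x_{\sigma-1}}.
$$
Then $K$ has dimension $\sigma$, and is totally isotropic by~\eqref{eq:gram}. Since
$\varphi^i(K)=\gen{x_i,\dots,x_{i+\sigma-1}}$ for $0\le i\le\sigma$, we have
\begin{gather*}
K\cap\varphi(K)=\gen{x_1,\dots,x_{\sigma-1}},\qquad K+\varphi^\sigma(K)=V,\\
K\cap\varphi^{\sigma-1}(K)=\gen{x_{\sigma-1}}.
\end{gather*}
The first two equalities show that $K$ is strictly characteristic. The third gives
$\varphi^{1-\sigma}(K)\cap K=\gen{x}$.

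Let $\gamma\in\OG(N_0,q_0)$ preserve $K$. Since $\gamma$ commutes with $\varphi$,
it preserves $\gen{x}$, so that $x^\gamma=\zeta x$ with $\zeta\in k$. By the choice
of $x$, we have $\zeta=\pm1$. Then $x_i^\gamma=\varphi^i(\zeta x)=\zeta x_i$ for
all $i$, and hence $\gamma=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:surj} to the subspace $K$ of Proposition~\ref{prop:K}. The
resulting surface $X$ has Artin invariant $\sigma$ because $S_X\cong N$, and it is
generic because $K_{(X,\eta)}=K$.
\end{proof}

\begin{remark}
The hypothesis $\sigma\ge2$ is used only in Lemma~\ref{lem:cover}, to have
$b(x,\varphi(x))=0$ among the equations of $Z$. It cannot be dropped. For
$\sigma=1$, the period is one of the two isotropic lines of $V$, and each of them
is preserved by the group $\mathrm{SO}(N_0,q_0)$ of order $p+1$.
\end{remark}

\end{document}
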